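\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath, amsfonts, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\re}{\operatorname{Re}}
\numberwithin{equation}{section}

\begin{document}

\title[Obstructions to embedding punctured Riemann surfaces]
{Obstructions to embedding punctured Riemann surfaces into $\C^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that almost every finitely punctured compact Riemann surface of genus at least two has no proper holomorphic embedding into $\C^2$ of slow transcendental growth. We also determine exactly where arbitrary punctures may accumulate if one component of the embedding is to have finite valence.
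\end{abstract}

\maketitle

\section{Introduction}

Forster's conjecture predicts that every open Riemann surface is biholomorphic to a closed complex curve in $\C^2$; see \cite[Chapter 9]{For} for its history. The progress made so far has been in the positive direction. Forstneri\v c and Wold embedded the interior of every compact bordered curve in $\C^2$ \cite{FW}, and all circled domains in the sphere \cite{FW2}. Alarc\'on and L\'opez showed that every topological type occurs \cite{AL}. Alarc\'on and Forstneri\v c embedded the complement of a suitable Cantor set in any compact Riemann surface \cite{AF}.

Much less is known for surfaces with prescribed punctures. Sathaye \cite{Sat} embedded finitely punctured tori, and also hyperelliptic surfaces punctured at least along a fibre of the hyperelliptic map. Kutzschebauch and Poloni \cite{KP} allowed infinitely many punctures, which may accumulate at two points of the sphere, at one point of a torus, or in that fibre. For \emph{algebraic} embeddings some restriction is needed, because a smooth affine plane curve has algebraically trivial canonical bundle. But all holomorphic line bundles on an open Riemann surface are trivial, and we know of no published obstruction for transcendental embeddings.

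We do not settle Forster's conjecture. We prove that the algebraic obstruction persists for transcendental embeddings up to an explicit rate of growth, which increases with the genus. We also prove that the restrictions in \cite{KP} are, with one exception, forced by the type of embedding used there.

Let $R$ be a compact Riemann surface of genus $g$, let $P=\{p_1,\dots,p_n\}\subset R$ with $n\ge1$, and put $X=R\setminus P$. Fix disjoint coordinate discs $U_j=\{|z_j|<2\}$ centred at the points $p_j$. For $r\ge1$ and a holomorphic map $f$ on $X$ set
\[
X_r=R\setminus\bigcup_j\{|z_j|<1/r\},\qquad M(r,f)=\max_{X_r}|f|.
\]
The \emph{order} of $f$ is $\rho(f)=\limsup_{r\to\infty}\log^+\log^+M(r,f)/\log r$. Every nowhere vanishing holomorphic $1$-form on $X$ can be written near $p_j$ as
\begin{equation}\label{form}
\omega=z_j^{a_j}e^{\varphi_j}\,dz_j,\qquad a_j\in\Z,\quad \varphi_j\in\cO(U_j\setminus\{p_j\}).
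\end{equation}
Let $k(X)$ be the least integer $k\ge0$ for which there is such a form with all $\varphi_j$ having poles of order at most $k$. Thus $k(X)=0$ precisely when the canonical bundle of $X$ is algebraically trivial.

For a proper holomorphic embedding $F\colon X\to\C^2$ put
\[
d(T)=\frac{\operatorname{Area}(F(X)\cap B_T)}{\pi T^2},
\]
where $B_T$ is the ball of radius $T$ about the origin. This function is nondecreasing, and by Stoll's theorem \cite{Sto} it is bounded exactly when $F(X)$ is algebraic.

\begin{Thm}\label{main}
Assume $k=k(X)\ge1$. Every proper holomorphic embedding $F=(f,h)\colon X\to\C^2$ has the following properties:
\begin{itemize}
\item $\displaystyle\limsup_{T\to\infty}\frac{d(T)}{\log T}\ge\frac k2$;\smallskip
\item $\displaystyle\liminf_{T\to\infty}\frac{d(T)\log\log T}{\log T}\ge\frac k2$;\smallskip
\item if $n=1$ and $\rho(f)<1/2$, then $\rho(f)+\rho(h)\ge k$. In particular, $f$ and $h$ cannot both have order less than $1/2$.
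\end{itemize}
If $g\ge2$, then $k(X)\ge g/n$ for almost every $P\in R^n$, and $k(X)\ge1$ whenever $P$ is a single point which is not a Weierstrass point.
\end{Thm}

The second item excludes even those curves which are close to algebraic only along a sequence of radii, whatever their growth at the other radii. Together with Sathaye's theorem, the third item shows that a once punctured hyperelliptic surface has a proper embedding of order less than $1/2$ if and only if the puncture is a Weierstrass point.

Our second result applies in every genus and puts no condition on the second component. A function has \emph{finite valence} if it takes each value finitely often. The embeddings of punctured surfaces built in \cite{KP} all have a component of finite valence.

\begin{Thm}\label{second}
Let $A$ be a nonempty finite subset of a compact Riemann surface $R$. The following are equivalent:
\begin{itemize}
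\item[(a)] for every closed set $E\subset R$ whose set of accumulation points is $A$, the surface $R\setminus E$ has a proper holomorphic embedding into $\C^2$ with one component of finite valence;
\item[(b)] $A$ is the set of poles of a meromorphic function of degree at most $2$.
\end{itemize}
\end{Thm}

For the sphere and for a torus, (b) says that $A$ has at most two points. For $g\ge2$ it says that $R$ is hyperelliptic and $A$ is a fibre. So for such embeddings the theorem of \cite{KP} is optimal, except that a torus admits two accumulation points rather than one.

The implication (b)$\Rightarrow$(a) is a direct application of \cite[Proposition 2.2]{KP}. The converse is modelled on Lehto's construction of Picard sets \cite{Leh}. The idea of measuring the growth needed to trivialize a bundle goes back to Cornalba and Griffiths \cite{CG}, and the estimate for defining functions in Corollary \ref{area} is a local form of one due to Lelong \cite{Lel}.

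\section{Proofs}

We keep the notation above. The letters $C,c$ denote positive constants which may depend on $X$ and $F$, but not on $r$, $T$ or $Q$. A \emph{defining function} of a smooth curve vanishes exactly on the curve and has nonzero differential there. Let $K$ be the canonical bundle of $R$, and put $D=p_1+\dots+p_n$.

\begin{Lem}\label{dual}
Let $\omega$ be as in \eqref{form}, and assume $k=k(X)\ge1$. Then there is a holomorphic $1$-form $\eta$ on $R$, vanishing to order at least $k-1$ at every $p_j$, such that
\[
\Lambda:=\sum_j\int_{|z_j|=1}\varphi_j\,\eta\ne0 .
\]
\end{Lem}

\begin{proof}
The $\varphi_j$ form a cocycle for the cover of $R$ by $X$ and $\bigcup U_j$. Up to a constant factor, $\Lambda$ is the Serre pairing of its class in $H^1(R,\cO((k-1)D))$ with $\eta$. If $\Lambda=0$ for all admissible $\eta$, this class is zero. Then there is $u\in\cO(X)$ such that each $\varphi_j-u$ has a pole of order at most $k-1$. The form $e^{-u}\omega$ contradicts the minimality of $k$.
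\end{proof}

The same argument shows that $k(X)$ is always finite.

\begin{Lem}\label{generic}
Let $g\ge2$, and let $l\ge0$ be an integer with $nl<g$. The set of $P\in R^n$ with $k(R\setminus P)\le l$ has measure zero.
\end{Lem}

\begin{proof}
Suppose that \eqref{form} holds with poles of order at most $l$. The bundle $K(-\sum a_jp_j)$ has the transition functions $e^{\varphi_j}$, so $\sum a_j=2g-2$. Its class is the exponential of an element of $H^1(R,\cO)=H^0(R,K)^*$ which annihilates $H^0(R,K(-lD))$.

Let $\mathcal A$ be the Abel map from the universal cover of $R$ to $H^0(R,K)^*$, and lift the $p_j$ to that cover. The annihilator of $H^0(R,K(-lD))$ is spanned by the first $l$ derivatives of $\mathcal A$ at the $p_j$. By Abel's theorem we obtain
\begin{equation}\label{abel}
\sum_ja_j\mathcal A(p_j)+b\in\operatorname{span}\{\mathcal A^{(i)}(p_j):1\le i\le l,\ 1\le j\le n\},
\end{equation}
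where $b$ lies in a countable set independent of $P$. It suffices to show that for fixed $b$ and $a_1,\dots,a_n$, the Borel set defined by \eqref{abel} is null.

We may assume $a_1\neq0$. Fix $p_2,\dots,p_n$. As $g-(n-1)l\ge l+1$, there are linearly independent holomorphic forms $\eta_0,\dots,\eta_l$ vanishing to order $l$ at these points. Let $y_i(p_1)$ be the value on $\eta_i$ of the left side of \eqref{abel}. Then $dy_i=a_1\eta_i$, so $y_0,\dots,y_l$ are linearly independent and their Wronskian has only countably many zeros. By \eqref{abel}, the vector $(y_0,\dots,y_l)$ is a combination of its first $l$ derivatives at $p_1$. So $p_1$ is one of these zeros, and Fubini's theorem applies.
\end{proof}

Now let $F=(f,h)\colon X\to\C^2$ be a proper holomorphic embedding, and assume $k=k(X)\geq1$. Fix an entire defining function $Q_0$ of $F(X)$. Fix also a ball $B$ about the origin, of radius at least $1$, which contains $F(X_1)$. The following proposition says that no defining function of a large piece of the curve can be small.

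\begin{Prop}\label{key}
There is $c>0$ such that the following holds for all large $r$. Let $Q$ be holomorphic on a neighbourhood of $\overline{2B}\cup F(X_r)$. Assume that $Q$ is a defining function of $F(X)$ in $2B$, and that $Q=0$ and $dQ\ne0$ on $F(X_r)$. If $L\ge1$ satisfies
\[
\max_{\overline B}|Q|\ge e^{-L},\qquad \sup_{2B}|Q|\le e^{L},\qquad \max_{F(\partial X_r)}|dQ|\le e^L,
\]
then $L+\log M(2r,F)\ge c\,r^k$.
\end{Prop}

\begin{proof}
The Poincar\'e residue
\[
\omega_Q=F^*(dx/Q_y)=-F^*(dy/Q_x)
\]
is a nowhere vanishing holomorphic form near $X_r$. If $F'$ denotes the derivative with respect to $z_j$, then
\begin{equation}\label{norm}
|\omega_Q/dz_j|=|F'|/|dQ\circ F|.
\end{equation}
Write $\omega_{Q_0}$ in the form \eqref{form}, and take $\eta$ and $\Lambda\ne0$ from Lemma \ref{dual}. These do not depend on $r$ or $Q$.

On $2B$ we have $Q=Q_0e^H$ with $H$ holomorphic, so $\omega_Q=e^{-H\circ F}\omega_{Q_0}$ near $X_1$. Hence
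\[
\omega_Q=z_j^{a_j}e^{\psi_j}dz_j\qquad\text{on }\ 1/r\le|z_j|\le1,
\]
where $\psi_j$ is holomorphic and equals $\varphi_j-H\circ F$ near $|z_j|=1$. The form $(H\circ F)\eta$ is holomorphic on $X_1$, so Stokes' theorem gives
\begin{equation}\label{same}
\Lambda=\sum_j\int_{|z_j|=1}\psi_j\,\eta .
\end{equation}

We estimate $\re\psi_j$ on both boundary circles. Averaging the identity $\re H=\log|Q|-\log|Q_0|$ over small balls gives $\re H\le CL$ on $\frac32B$. At a point of $\overline B$ where $|Q|\ge e^{-L}$ we have $\re H\ge-CL$. By Harnack's inequality, $|\re H|\le CL$ on $\overline B$. Thus $|\re\psi_j|\le CL$ on $|z_j|=1$.

Put $L'=L+\log M(2r,F)+\log r$. On $|z_j|=1/r$, equation \eqref{norm} gives
\[
\re\psi_j\ge\log|F'|-L-C\log r .
\]
On this circle $|F'|\le Cr\,M(2r,F)$ by Cauchy's estimate. The mean of the subharmonic function $\log|F'|$ over the circle is convex in $\log r$, and so is at least $-C\log r$. Therefore the mean of $\bigl|\log|F'|\bigr|$ is at most $CL'$, and so is the mean of the negative part of $\re\psi_j$. Since $\re\psi_j$ has the same mean on both circles, the mean of $|\re\psi_j|$ over $|z_j|=1/r$ is at most $CL'$.

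Write $\psi_j=\sum_{l\in\Z}c_lz_j^l$. The Fourier coefficients of $\re\psi_j$ on the two circles satisfy, for $l\ge1$,
\[
|c_{-l}r^l+\overline{c_l}\,r^{-l}|\le CL',\qquad |c_{-l}+\overline{c_l}|\le CL'.
\]
Hence $|c_{-l}|\le CL'r^{-l}$ for $r\ge2$. The Taylor coefficients of $\eta/dz_j$ are bounded, and those of degree less than $k-1$ vanish. So only the $c_{-l}$ with $l\ge k$ contribute to \eqref{same}, and $|\Lambda|\le CL'r^{-k}$. As $\log r=o(r^k)$, the proposition follows.
\end{proof}

\begin{Cor}\label{area}
Let $T_0=M(1,F)$. For all large $T$,
\begin{equation}\label{ineq}
\exp\Bigl(k\int_{T_0}^T\frac{ds}{s\,d(s)}\Bigr)\le C\,d(8T)\log T .
\end{equation}
\end{Cor}

\begin{proof}
Put $d=d(8T)$. We first find a defining function $Q$ of $F(X)$ in $B_{4T}$ such that the mean of $\bigl|\log|Q|\bigr|$ over $B_{4T}$ is at most $Cd$. For this step, rescale so that $T=1$, and let $u=\log|Q_0|$.

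By the Poincar\'e--Lelong formula, the coefficients of $i\partial\bar\partial u$ are measures of mass at most $Cd$ on $B_8$. Write $u=v+w$ on $B_8$, where $v$ is the Newtonian potential of $\Delta u|_{B_8}$ and $w$ is harmonic. Then $\|v\|_{L^1(B_8)}\le Cd$. The coefficients of $i\partial\bar\partial w=i\partial\bar\partial u-i\partial\bar\partial v$ are harmonic. Testing them against a smooth radial kernel shows that their $C^2$ norms on $B_7$ are at most $Cd$. The Poincar\'e and Dolbeault lemmas give a real function $w_1$ on $B_4$ with $i\partial\bar\partial w_1=i\partial\bar\partial w$ and $|w_1|\le Cd$. Thus $w-w_1=\re G$ with $G$ holomorphic, and $Q=Q_0e^{-G}$ is as required.

Return to the original scale. We have $\log|Q|\le Cd$ on $B_{2T}$, and $\max_{\overline B_T}\log|Q|\ge-Cd$. Since $\max_{\overline B_s}\log|Q|$ is convex in $\log s$, it follows that $\max_{\overline B}\log|Q|\ge-Cd\log T$. Also $|dQ|\le Ce^{Cd}$ on $\overline B_T$.

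Choose $r$ with $M(2r,F)=T$. Since $d\ge d(T_0)>0$, Proposition \ref{key} applies with $L=Cd\log T$ and gives
\begin{equation}\label{upper}
r^k\le C\,d(8T)\log T .
\end{equation}

It remains to bound $r$ from below. For some $j$ there is a point with $|z_j|=1/(2r)$ at which $|F|=T$. Let $T_0<t<T$. By the maximum principle, the component of $\{|F|>t\}$ containing this point accumulates at $p_j$. Its closure is therefore a continuum in $\{|z_j|<1\}$ joining the point to $p_j$. By Gr\"otzsch's theorem \cite{Ahl}, the extremal distance from this continuum to the circle $|z_j|=1$ is at most $(2\pi)^{-1}\log(8r)$.

For a regular value $s$ of $|F|$, Green's formula gives
\[
\int_{|F|=s}\bigl|\nabla\log|F|\bigr|\,d\ell=\frac1{2s^2}\int_{|F|<s}\Delta|F|^2=2\pi\,d(s).
\]
Put $I=\int_{T_0}^tds/(s\,d(s))$, and consider the conformal metric $\bigl|\nabla\log|F|\bigr|/d(|F|)$ on $\{T_0<|F|<t\}$. Its area is $2\pi I$ by the coarea formula. Every curve from the circle to the continuum has length at least $I$. So the extremal distance is at least $I/2\pi$, and $I\le\log(8r)$. Letting $t\to T$ and using \eqref{upper}, we obtain \eqref{ineq}.
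\end{proof}

\begin{Cor}\label{order}
If $n=1$ and $\rho(f)<1/2$, then $\rho(f)+\rho(h)\ge k$.
\end{Cor}

\begin{proof}
We may assume $\rho(h)<\infty$. Write $\zeta=1/z_1$ and $M(r)=M(r,f)$. The function $f$ is not constant, since otherwise $X\cong\C$ and $k=0$. So $\log M(r)$ is unbounded, and it is convex in $\log r$. Hence
\[
\delta(r)=\log M(2r)-\log M(r)
\]
satisfies $\delta(r)\ge c$ and $\log M(r)\le C\delta(r)\log r$ for large $r$.

Fix $\varepsilon>0$. We claim that there are arbitrarily large $r$, and $s\in(r,r^{1+\varepsilon}]$, with
\begin{equation}\label{level}
t:=\min_{|\zeta|=s}|f|>M(r).
\end{equation}
Suppose not, and put $S=r^{1+\varepsilon}$. Let $v=\log^+(|f|/M(r))$ for $|\zeta|\ge r$, and $v=0$ for $|\zeta|\le r$. Then $v$ is subharmonic and has a zero on every circle $|\zeta|=s\le S$. Beurling's projection theorem \cite{Ahl} gives $v(\zeta)\le\frac4\pi(|\zeta|/S)^{1/2}\max_{|\zeta|\le S}v$. Therefore
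\[
\delta(r)\le C(r/S)^{1/2}\,\delta(S)\log S .
\]
If $\rho(f)<\alpha<1/2$, this yields $\delta(S)\ge(S/r)^\alpha\delta(r)$ for all large $r$. Iterating, we get $\delta(r)\ge cr^\alpha$ along a sequence tending to infinity. This contradicts $\rho(f)<\alpha$ and proves the claim.

Take $r,s,t$ as in \eqref{level}, and let $W$ be the component of $\{|f|<t\}$ containing $X_r$. Then $W\subset X_s$, and $f\colon W\to\{|x|<t\}$ is proper. Its degree $m$ is at most the number of zeros of $f$ in $X_s$, so Jensen's formula gives $m\le C\log M(2s)$. The function
\[
Q(x,y)=\prod_{w\in W,\ f(w)=x}(y-h(w)),
\]
with points counted with multiplicity, is holomorphic for $|x|<t$. Since $F$ is an embedding, $Q$ is a defining function of $F(W)$ there. Since $F$ is proper, $F^{-1}(2B)\subset X_r$ for large $r$, and then $Q$ defines $F(X)$ in $2B$.

The polynomial $Q(0,\cdot)$ is monic, so $\max_{\overline B}|Q|\ge1$. Moreover $|Q|\le(|y|+M(s,h))^m$, and $M(r/2)\le t-1$ for large $r$. By Cauchy's estimates, Proposition \ref{key} applies at the radius $r/2$ with $L=Cm\log(2+M(s,h))$. We obtain
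\[
r^k\le C\,r^{(1+\varepsilon)(\rho(f)+\rho(h)+2\varepsilon)}
\]
for arbitrarily large $r$. Now let $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\kappa>0$. If $d(s)\le\kappa\log s$ for all large $s$, then \eqref{ineq} gives $(\log T)^{k/\kappa}\le C(\log T)^2$. So $\kappa\ge k/2$.

Suppose next that $d(8T)\le\kappa\log T/\log\log T$ for arbitrarily large $T$. Since $d$ is nondecreasing, the integral in \eqref{ineq} is at least $(1/\kappa-o(1))\log\log T$ for these $T$. Again $\kappa\ge k/2$. This proves the first two items, and the third is Corollary \ref{order}.

The bound $k(X)\geq g/n$ for almost every $P$ is Lemma \ref{generic}. Finally, if $p$ is not a Weierstrass point, then $h^0((2g-2)p)=g-1$. So $(2g-2)p$ is not canonical, and $k(R\setminus\{p\})\ge1$.
\end{proof}

We turn to Theorem \ref{second}. Fix a local coordinate at each point of $A$, and let $a(\nu)$ run cyclically through $A$. For large $\nu$, choose a point $q_\nu$ whose coordinate at $a(\nu)$ has modulus $\exp(-(\nu!)^2)$. Let $E$ consist of $A$ and these points.

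\begin{Prop}\label{sparse}
Let $(x,y)\colon R\setminus E\to\C^2$ be a proper holomorphic embedding with $x$ of finite valence. Then $x$ extends to a meromorphic function on $R$ of degree at most $2$ which has a pole at every point of $A$.
\end{Prop}

\begin{proof}
By Picard's theorem, $x$ extends meromorphically to the $q_\nu$, and then to $A$. If $x$ were finite at $a\in A$, properness would give $y\to\infty$ at all points of $E$ near $a$. Then $1/y$ would extend holomorphically to a neighbourhood of $a$, with zeros accumulating at $a$. This is impossible, so $x$ has a pole at every point of $A$. For large $\nu$ the value $x(q_\nu)$ is finite, and by properness $y$ has a pole at $q_\nu$, of some order $\mu_\nu\ge1$.

Assume that $\deg x\ge3$. Let $N$ be the least common multiple of the pole orders of $x$. For large $|\tau|$, the equation $x(\sigma)=\tau^N$ has $\deg x$ distinct holomorphic solutions $\sigma(\tau)$, each tending to a pole of $x$. Choose three of them, $\sigma_1,\sigma_2,\sigma_3$, with $\sigma_1$ tending to a point of $A$. If $x$ has more than one pole, let $\sigma_2$ tend to a different one. Put $y_i=y\circ\sigma_i$.

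Choose $\tau_\nu$ with $\tau_\nu^N=x(q_\nu)$, and put $r_\nu=|\tau_\nu|$. Then $\log r_\nu$ is comparable to $(\nu!)^2$. Near infinity, the poles of $y_i$ are the points $\tau_\nu\theta$ with $\theta$ in some set $S_{i,\nu}$ of $N$-th roots of unity, and they have order $\mu_\nu$. The sets $S_{1,\nu},S_{2,\nu},S_{3,\nu}$ are disjoint, and $S_{i,\nu}\ne\emptyset$ exactly when $\sigma_i$ tends to $a(\nu)$. We discard the indices for which all three sets are empty, and renumber. We still have
\begin{equation}\label{gaps}
\nu=o(\log r_{\nu-1}),\qquad \nu\log r_{\nu-1}=o(\log r_\nu).
\end{equation}

\emph{Step 1: a three term identity.} By injectivity, the differences $y_i-y_j$ have no zeros near infinity. So
\[
\lambda=\frac{y_1-y_2}{y_1-y_3}
\]
takes the values $1,\infty,0$ exactly at the poles of $y_1,y_2,y_3$ respectively, with the same multiplicities. We apply Nevanlinna's second main theorem \cite{Hay}, in its standard form for a punctured neighbourhood of infinity. It bounds the characteristic of $\lambda$ at radius $r$ by $O(\#\{\nu:r_\nu\le2r\}\log r)$. Thus $\lambda$ has order zero. Taking $r=r_\nu^2$, we also see that $\mu_1+\dots+\mu_\nu=O(\nu)$.

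Let $\pi_i(\tau)=\prod(1-\tau/w)$, taken over the large poles $w$ of $y_i$ with multiplicity. Put
\[
\Phi_1=(\lambda-1)\pi_2,\qquad \Phi_2=\pi_2,\qquad \Phi_3=-\lambda\pi_2 .
\]
Then $\Phi_1+\Phi_2+\Phi_3=0$. Near infinity, $\Phi_i/\pi_i$ has order zero and has neither zeros nor poles. So it equals $c_i\tau^{e_i}(1+O(1/\tau))$ with $c_i\ne0$ and $e_i\in\Z$.

Let $n_{i,\nu}$ be $e_i$ plus the number of zeros of $\pi_i$ in $|\tau|<r_\nu$, and put
\[
b_{i,\nu}=c_i\,\tau_\nu^{n_{i,\nu}}\prod_{\pi_i(w)=0,\ |w|<r_\nu}(-w)^{-1},\qquad
P_{i,\nu}(s)=\prod_{\theta\in S_{i,\nu}}(1-s/\theta)^{\mu_\nu}.
\]
By \eqref{gaps}, uniformly for $1/2\le|s|\le2$,
\begin{equation}\label{asym}
\Phi_i(\tau_\nu s)=b_{i,\nu}\,s^{n_{i,\nu}}P_{i,\nu}(s)\,(1+o(1)).
\end{equation}
Moreover $\log|b_{i,\nu}|=(n_{i,\nu}+o(1))\log r_\nu$, and
\begin{equation}\label{rec}
n_{i,\nu+1}=n_{i,\nu}+\deg P_{i,\nu},\qquad
|b_{i,\nu+1}|=|b_{i,\nu}|\,(r_{\nu+1}/r_\nu)^{n_{i,\nu+1}} .
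\end{equation}

\emph{Step 2: $n_{1,\nu}=n_{2,\nu}=n_{3,\nu}$ for large $\nu$.} This step is symmetric in the three indices. On $|s|=1/2$ we have $|s^{n_{i,\nu}}P_{i,\nu}(s)|=e^{O(\nu)}$. Since the $\Phi_i$ sum to zero, \eqref{asym} shows that for large $\nu$
\begin{equation}\label{twice}
\text{the largest of $n_{1,\nu},n_{2,\nu},n_{3,\nu}$ occurs at least twice.}
\end{equation}
We also have, for large $\nu$,
\begin{equation}\label{cusp}
n_{2,\nu}=n_{3,\nu}\ \text{ and }\ |b_{1,\nu}/b_{2,\nu}|\le r_{\nu-1}^{-1/2}
\quad\Longrightarrow\quad P_{2,\nu}=P_{3,\nu}=1 .
\end{equation}
Indeed, under these hypotheses $\Phi_1/\Phi_2=o(1)$ on $|s|=1/2$. So a constant multiple of $P_{3,\nu}/P_{2,\nu}$ is $1+o(1)$ on this circle, and hence in the disc it bounds. Evaluating at $s=0$, we get $\log(P_{3,\nu}/P_{2,\nu})=o(1)$ in that disc. This logarithm is $\mu_\nu$ times a function from a fixed finite list. The function is nonzero unless $S_{2,\nu}=S_{3,\nu}=\emptyset$, which proves \eqref{cusp}.

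Suppose the three exponents are not all equal for some large $\nu$. By \eqref{twice} we may assume $n_{1,\nu}<n_{2,\nu}=n_{3,\nu}$. Then $|b_{1,\nu}/b_{2,\nu}|\le r_\nu^{-1/2}$, so \eqref{cusp} applies. Thus $P_{1,\nu}\ne1$, and in passing to $\nu+1$ the first exponent increases while the other two are unchanged. By \eqref{twice}, the first cannot overtake the others.

We therefore reach an index $\nu$ with $n_{1,\nu}<n_{2,\nu}=n_{3,\nu}$ such that all three exponents agree at $\nu+1$. By \eqref{rec},
\[
|b_{1,\nu+1}/b_{2,\nu+1}|=|b_{1,\nu}/b_{2,\nu}|\le r_\nu^{-1/2}.
\]
So \eqref{cusp} applies once more, and $n_{1,\nu+2}>n_{2,\nu+2}=n_{3,\nu+2}$. This contradicts \eqref{twice}.

\emph{Step 3: conclusion.} By Step 2 and \eqref{rec}, the three polynomials $P_{i,\nu}$ have the same positive degree for large $\nu$. So all $\sigma_i$ tend to the same point. By our choice of $\sigma_2$, the function $x$ has only one pole.

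Then $N=\deg x$ and $\sigma_i(\tau)=\sigma(\theta_i\tau)$, where $\sigma$ is injective and the $\theta_i$ are distinct $N$-th roots of unity. Choose $\tau_\nu$ with $\sigma(\tau_\nu)=q_\nu$. We get $P_{i,\nu}(s)=(1-\theta_is)^{\mu_\nu}$. The points $\beta_\nu=[b_{1,\nu}:b_{2,\nu}:b_{3,\nu}]$ of the projective plane satisfy
\begin{equation}\label{rot}
\beta_{\nu+1}=[\theta_1^{\mu_\nu}b_{1,\nu}:\theta_2^{\mu_\nu}b_{2,\nu}:\theta_3^{\mu_\nu}b_{3,\nu}].
\end{equation}
In particular, the ratios $|b_{i,\nu}/b_{j,\nu}|$ are eventually constant. The sequence $\mu_\nu$ is bounded, since otherwise $\Phi_1$ would dominate the other two terms at $s=-1/\theta_1$.

Let $(\mu,[b_1:b_2:b_3])$ be any limit point of $(\mu_\nu,\beta_\nu)$. All $b_i$ are nonzero, and \eqref{asym} gives
\[
\sum_ib_i(1-\theta_is)^\mu\equiv0,\qquad\text{that is,}\qquad \sum_ib_i\theta_i^l=0\quad(0\le l\le\mu).
\]
By Vandermonde's determinant, $\mu=1$ and $[b_1:b_2:b_3]$ is uniquely determined. So $\mu_\nu=1$ for large $\nu$, and $\beta_\nu$ converges. Now \eqref{rot} gives $[b_1:b_2:b_3]=[\theta_1b_1:\theta_2b_2:\theta_3b_3]$, which is impossible because the $\theta_i$ are distinct.
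\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
Assume (a), and apply it to the set $E$ of Proposition \ref{sparse}. If $R$ is hyperelliptic of genus at least $2$, with involution $\iota$, we start the sequence so late that no $q_\nu$ lies in $\iota(A)$. We obtain a function $x$ of degree at most $2$ whose set of poles contains $A$ and is contained in $E$.

If this set equals $A$, then (b) holds. Otherwise $A=\{a\}$, and $x$ has a second pole at some $q_\nu$. For $g\ge2$ this would force $q_\nu=\iota(a)$, which we have excluded. For $g\le1$ there is a function whose only pole is a double pole at $a$, so (b) holds.

Conversely, let $x$ be as in (b), and let $E$ be as in (a). If $x$ has degree one, take the graph of a meromorphic function on $\C$ whose poles are exactly $x(E\setminus A)$. If $x$ has degree two, then $R\setminus A$ is a smooth curve $y^2=p(x)$, and $E\setminus A$ is closed and discrete in it. We use the following result.

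\smallskip\noindent
\cite[Proposition 2.2]{KP} \emph{Let $Y\subset\C^2$ be a smooth closed curve on which $x$ is proper, and let $Z\subset Y$ be closed and discrete. Suppose that each fibre of $x|_Y$ meeting $Z$ either lies in $Z$, or has exactly one point outside $Z$, at which $x|_Y$ is unramified. Then $Y\setminus Z$ has a proper holomorphic embedding into $\C^2$ of the form $(x,(y-a(x))/b(x))$.}
\smallskip

The condition on the fibres is automatic in degree two, and the first component is again $x$. This proves (a).
\end{proof}

\begin{Rem}
Theorems \ref{main} and \ref{second} apply equally to $\Phi\circ F$, for any holomorphic automorphism $\Phi$ of $\C^2$. They do not exclude embeddings which grow quickly, and have components of infinite valence, in every system of coordinates. They do single out two test cases for Forster's conjecture in which only such embeddings can exist. One is a surface of genus two minus a point which is not a Weierstrass point. The other, as far as valence is concerned, is the sphere minus the set $E$ of Proposition \ref{sparse} with three accumulation points. Whether these two surfaces embed properly into $\C^2$ at all remains open.
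\end{Rem}

\end{document}
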